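\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{paralist}

\providecommand{\R}{\mathbb{R}}
\providecommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[A short proof of the Bella--Sch\"affner theorem]{A short proof of local boundedness and Harnack inequality for non-uniformly elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bella and Sch\"affner on local boundedness and Harnack inequality for linear, non-uniformly elliptic equations. Both statements follow from one recursion for the energies of the powers of the solution, obtained by estimating the flux through a single sphere. The recursion can be started at exponents arbitrarily close to zero. As a result, the proof needs no optimization of cut-off functions, no estimate for the logarithm of the solution, and no lemma of John--Nirenberg or Bombieri--Giusti type.
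\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^d$, $d\geq2$, be a domain and let $a:\Omega\to\R^{d\times d}$ be measurable and not necessarily symmetric. This note concerns weak solutions of
\begin{equation}\label{eq}
 -\nabla\cdot a\nabla u=0
\end{equation}
when the ellipticity bounds
\begin{equation}\label{def:lmu}
 \lambda(x):=\inf_{\xi\neq0}\frac{\xi\cdot a(x)\xi}{|\xi|^2},\qquad \mu(x):=\sup_{\xi\neq0}\frac{|a(x)\xi|^2}{\xi\cdot a(x)\xi}
\end{equation}
are non-negative and satisfy only $\lambda^{-1}\in L^q(\Omega)$ and $\mu\in L^p(\Omega)$. The case $p=q=\infty$ is the theory of De Giorgi \cite{DG57}, Nash \cite{Nash58} and Moser \cite{Moser60,Moser61}. Trudinger \cite{T71} obtained local boundedness and the Harnack inequality for $\frac1p+\frac1q<\frac2d$. Bella and Sch\"affner \cite{BS21} reached the range $\frac1p+\frac1q<\frac2{d-1}$, which is optimal by the examples in \cite{FSS98,BS23,AAKT26}. Our purpose is to give a simpler proof of their theorem, in the following form.

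\begin{theorem}\label{T:1}
Let $d\geq2$ and $p,q\in(1,\infty]$ be such that
\begin{equation}\label{eq:pq}
 \delta_0:=\frac1{d-1}-\frac1{2p}-\frac1{2q}>0,
\end{equation}
and put $p':=\frac p{p-1}$ and $\kappa:=p'+\frac1{2\delta_0}$. Assume $\lambda,\mu\geq0$, $\lambda^{-1}\in L^q(\Omega)$ and $\mu\in L^p(\Omega)$, and write
\begin{equation*}
 \Lambda(S):=\left(\fint_S\mu^p\right)^\frac1p\left(\fint_S\lambda^{-q}\right)^\frac1q.
\end{equation*}
Let $u$ be a weak solution of \eqref{eq} in $\Omega$ and let $B_R\subset\Omega$ be a ball.
\begin{enumerate}[(i)]
\item (Local boundedness) For each $\gamma>0$ we have, with $c=c(\gamma,d,p,q)\in[1,\infty)$,
\begin{equation}\label{est:bound}
 \|u\|_{L^\infty(B_{R/2})}\leq c\,\Lambda(B_R)^{\frac\kappa\gamma}\left(\fint_{B_R}|u|^\gamma\right)^\frac1\gamma.
\end{equation}
\item (Harnack inequality) If $u\geq0$ in $B_R$, we have, with $c=c(d,p,q)\in[1,\infty)$,
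\begin{equation}\label{est:harnack}
 \sup_{B_{R/2}}u\leq\exp\left(c\sqrt{\Lambda(B_R)}\right)\inf_{B_{R/2}}u.
\end{equation}
\end{enumerate}
\end{theorem}

Here and below, suprema and infima of measurable functions are essential ones, and infinite exponents have their usual meaning.

\begin{remark}
Theorem~\ref{T:1} contains the main theorem of \cite{BS21}. There, \eqref{est:bound} appears with $p'(1+\frac1\delta)$ in place of $\kappa$, where $\delta=\min\{\frac1{d-1}-\frac1{2p},\frac12\}-\frac1{2q}$. That version follows because $\delta\leq\delta_0$ and $\Lambda(B_R)\geq1$. The Harnack constant in that theorem is an unspecified function of $d,p,q$ and $\Lambda(B_R)$.

The form of the constant in \eqref{est:harnack} is optimal, as the well-known example $a=\operatorname{diag}(1,\Lambda,1,\dots,1)$, $u=e^{\sqrt\Lambda x_1}\cos x_2$ shows. It is due to Bombieri and Giusti \cite{BG72} in the uniformly elliptic case and was obtained in Trudinger's range in \cite{AADKM26}. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT26} recently proved it in the range \eqref{eq:pq} for symmetric $a$ and $d\geq3$, as part of a theory for a much more general class of coarsely elliptic coefficients. In that setting they also obtain a smaller power than ours in \eqref{est:bound}.
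\end{remark}

Let us compare the proofs. In \cite{BS21}, the Caccioppoli inequality is optimized over radial cut-off functions, and a Moser iteration gives local boundedness. The Harnack inequality then requires an energy estimate for $\log u$, a second iteration for the exponential integrability of $\log u$, and a third one for small positive powers of $u$. In \cite{AAKT26}, positive and negative powers are linked by an estimate for $\log u$ and the lemma of Bombieri and Giusti \cite{BG72}.

We use a single inequality instead. Let $E(\alpha,r)$ be the energy of $|u|^\alpha$ in $B_r$. After a normalization of $u$, we show that for some $\chi>1$
\begin{equation}\label{eq:idea}
 E(\chi\alpha,\rho)\leq c\,|\alpha|\sqrt\Lambda\,(\sigma-\rho)^{-2\chi}\max\{1,E(\alpha,\sigma)\}^\chi.
\end{equation}
Iterating towards $\alpha=\infty$ gives (i). The point for (ii) is the factor $|\alpha|$. Because of it, the bound $E\leq1$ passes from $\alpha$ to $\chi\alpha$ with a loss of radius of order $(|\alpha|\sqrt\Lambda)^{1/(2\chi)}$. These losses are summable along a geometric sequence of exponents tending to zero. If $\inf u>0$, then $E(\alpha,1)\to0$ as $\alpha\to0$, so the bound $E\leq1$ holds for free at the start. The same iteration therefore runs from $0$ to $+\infty$ and from $0$ to $-\infty$, and compares both $\sup u$ and $\inf u$ with a median of $u$.

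Several ingredients are borrowed. The use of the Sobolev inequality on spheres to reach \eqref{eq:pq}, and the iteration of a quantity that involves the gradient, come from \cite{BS21}; see \cite[Section~1.1]{AAKT26} for earlier instances of such slicing. A single good sphere is used together with the maximum principle in \cite{FSS98,BS21,BS23}, in cases where the Sobolev space on the sphere embeds into $L^\infty$. Bounding the energy by the boundary flux is classical, see e.g.\ \cite{PS72}. The iteration over powers, the smallness of the Caccioppoli constant for small powers, and the choice of exponents that avoid $\frac12$ go back to \cite{Moser60,Moser61,Moser71,BG72}. What we have not found in the literature is the start of the iteration at exponent zero by means of \eqref{eq:idea}.

\smallskip

Section~\ref{sec:aux} contains the proof of \eqref{eq:idea} and its iteration. Parts (i) and (ii) of Theorem~\ref{T:1} are deduced, independently of each other, in Sections~\ref{sec:bound} and~\ref{sec:harnack}.

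\section{An auxiliary lemma}\label{sec:aux}

We write $|\xi|_a:=(\xi\cdot a\xi)^{1/2}$ and $S_r:=\partial B_r$. The symbol $\lesssim$ hides a factor depending only on $d,p,q$. By \eqref{def:lmu} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ell}
 |a\xi|\leq\mu^\frac12|\xi|_a,\qquad \lambda|\xi|^2\leq|\xi|_a^2\leq\mu|\xi|^2.
\end{equation}
In particular $\Lambda(B)\geq\fint_B\mu\fint_B\mu^{-1}\geq1$ for every ball $B\subset\Omega$. The notion of solution is that of \cite{T71,BS21}.

\begin{definition}
Let $H^1(\Omega,a)$ and $H^1_0(\Omega,a)$ be the completions, in the norm $(\int_\Omega|\nabla v|_a^2+\mu v^2)^{1/2}$, of the functions of finite norm in $C^1(\Omega)$ and $C_0^1(\Omega)$. A weak solution of \eqref{eq} is a function $u\in H^1(\Omega,a)$ with $\int_\Omega a\nabla u\cdot\nabla\phi=0$ for all non-negative $\phi\in H_0^1(\Omega,a)$.
\end{definition}

Theorem~\ref{T:1} is invariant under translations, dilations and multiplication of $a$ by a positive constant. From now on we thus assume that $u$ is a weak solution in $B_R=B_1$ and that
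\begin{equation*}
 \|\lambda^{-1}\|_{L^q(B_1)}=1,\qquad\mbox{so that}\qquad\|\mu\|_{L^p(B_1)}\lesssim\Lambda:=\Lambda(B_1).
\end{equation*}
We fix the exponents
\begin{equation*}
 s:=\frac{2q}{q+1},\qquad\chi:=1+p'\delta_0,\qquad m:=2p'(2\chi-1).
\end{equation*}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \|F\|_{L^s(B_\sigma)}^2\leq\int_{B_\sigma}\lambda|F|^2\qquad\mbox{for $\sigma\leq1$ and measurable $F$},
\end{equation}
and so $u\in W^{1,s}(B_1)$. Assumption \eqref{eq:pq} means that $\chi>1$. Moreover,
\begin{equation}\label{eq:m}
 \frac1m=\frac1{2p'(1+2p'\delta_0)}\geq\frac1{2p'}-\delta_0=\frac1s-\frac1{d-1}.
\end{equation}
Besides the chain rule, we use two textbook facts about $f\in W^{1,s}(B_\sigma)$, $\frac12\leq\sigma\leq1$:
\begin{align}
 \|f\|_{L^s(B_\sigma)}&\lesssim\|\nabla f\|_{L^s(B_\sigma)}&&\mbox{if $f=0$ on at least half of $B_{1/2}$,}\label{eq:poincare}\\
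 \|f\|_{L^m(S_r)}&\lesssim\big\||f|+|\nabla f|\big\|_{L^s(S_r)}&&\mbox{for a.e.\ $r\in(\tfrac12,\sigma)$.}\label{eq:sobolev}
\end{align}
The first is the Poincar\'e inequality \cite[(7.45)]{GT}. The second is the Sobolev inequality on the $(d-1)$-dimensional sphere. It applies for every $d\geq2$, since $m$ is finite and satisfies \eqref{eq:m}.

\smallskip

The quantity to be iterated is the energy of $|u|^\alpha$,
\begin{equation*}
 E(\alpha,r):=\alpha^2\int_{B_r}|u|^{2\alpha-2}|\nabla u|_a^2\in[0,\infty].
\end{equation*}
Let $\mathcal P:=\{\pm\frac12\chi^{j+1/2}:j\in\Z\}$. We call an exponent $\alpha$ \emph{admissible} if
\begin{itemize}
\item $|u|^\alpha\leq1$ on at least half of $B_{1/2}$, and
\item either $\alpha\geq1$, or else $\alpha\in\mathcal P$ and $\inf_{B_1}u>0$.
\end{itemize}
If $\alpha$ is admissible, then so is $\chi\alpha$. The only role of $\mathcal P$ is to ensure that $|2\alpha-1|\geq1-\chi^{-1/2}$ for all admissible $\alpha$.

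\begin{lemma}\label{L:key}
Let $\alpha$ be admissible, let $\frac12\leq\rho<\sigma\leq1$, and suppose that $Z:=\max\{1,E(\alpha,\sigma)\}$ is finite. Then
\begin{align}
 \big\||u|^\alpha\big\|_{W^{1,s}(B_\sigma)}&\lesssim Z^\frac12,\label{est:norm}\\
 E(\chi\alpha,\rho)&\lesssim|\alpha|\sqrt\Lambda\,(\sigma-\rho)^{-2\chi}Z^\chi.\label{est:key}
\end{align}
\end{lemma}

\begin{proof}
Set $v:=|u|^\alpha$ and $\beta:=\chi\alpha$.

\step1 Proof of \eqref{est:norm}. For $N\in\mathbb N$, the truncation $v_N:=\min\{v,N\}$ is a piecewise smooth Lipschitz function of $u$. The chain rule, \eqref{eq:holder} and \eqref{eq:ell} give $\|\nabla v_N\|_{L^s(B_\sigma)}\leq Z^{1/2}$. Applying \eqref{eq:poincare} to $(v_N-1)_+$ we find $\|v_N\|_{L^s(B_\sigma)}\lesssim Z^{1/2}$. Letting $N\to\infty$ yields \eqref{est:norm}, with $\nabla v=\alpha|u|^{\alpha-1}\nabla|u|$ and $\int_{B_\sigma}|\nabla v|_a^2=E(\alpha,\sigma)$.

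\step2 We claim that
\begin{equation}\label{est:flux}
 E(\beta,r)\lesssim|\alpha|\int_{S_r}\mu^\frac12\,v^{2\chi-1}|\nabla v|_a\qquad\mbox{for a.e.\ $r\in(\rho,\sigma)$.}
\end{equation}
Let $g\in C^1(\R)$ have bounded derivative and let $0\leq\eta\in C_0^1(B_1)$. If $C^1$ functions $u_k$ converge to $u$ in $H^1(B_1,a)$ and a.e., then $\eta g(u_k)\to\eta g(u)$ in the same norm, by \eqref{eq:ell} and dominated convergence. Thus $\eta g(u)\in H_0^1(B_1,a)$. We may test with it regardless of its sign, since $g$ is the difference of the non-negative functions $\sqrt{1+g^2}$ and $\sqrt{1+g^2}-g$ of the same class. For monotone $g$ this gives
\begin{equation}\label{est:test}
 \int\eta\,|g'(u)|\,|\nabla u|_a^2\leq\int|g(u)|\,|a\nabla u|\,|\nabla\eta|.
\end{equation}
Take $\eta(x)=\zeta(\frac{|x|-r}h)$, where $\zeta$ is smooth and non-increasing, $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$, and let $h\downarrow0$. Since $|g(u)||a\nabla u|\in L^1(B_1)$ by \eqref{eq:ell}, Lebesgue's differentiation theorem yields
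\begin{equation}\label{est:fluxg}
 \int_{B_r}|g'(u)|\,|\nabla u|_a^2\leq\int_{S_r}|g(u)|\,|a\nabla u|\qquad\mbox{for a.e.\ $r\in(0,1)$.}
\end{equation}
If $\beta<1$, then $\inf_{B_1}u>0$ and we can take $g(t)=t^{2\beta-1}$ for $t\geq\inf_{B_1}u$. If $\beta\geq1$, we take $g(t)=(2\beta-1)\int_0^t\min\{|\tau|^{2\beta-2},N\}\,d\tau$, use $|g(t)|\leq|t|^{2\beta-1}$ on the right of \eqref{est:fluxg}, and let $N\in\mathbb N$ tend to infinity on the left. In both cases, for a.e.\ $r\in(\rho,\sigma)$,
\begin{equation*}
 E(\beta,r)\leq\frac{\beta^2}{|2\beta-1|}\int_{S_r}|u|^{2\beta-1}|a\nabla u|=\frac{\chi^2|\alpha|}{|2\beta-1|}\int_{S_r}v^{2\chi-1}|a\nabla v|.
\end{equation*}
Now \eqref{est:flux} follows from \eqref{eq:ell} and $|2\beta-1|\geq1-\chi^{-1/2}$.

\step3 Choice of a sphere. Let $\ell:=\sigma-\rho$. If $f\in L^t(B_\sigma)$ with $t\in[1,\infty]$, then by Fubini's theorem and Chebyshev's inequality
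\begin{equation*}
 \|f\|_{L^t(S_r)}\leq(4/\ell)^{\frac1t}\|f\|_{L^t(B_\sigma)}
\end{equation*}
for all $r\in(\rho,\sigma)$ outside a set of measure at most $\ell/4$. We apply this to $\mu^{1/2}$, $v+|\nabla v|$ and $|\nabla v|_a$, with $t=2p$, $s$ and $2$, respectively. In view of \eqref{eq:sobolev} and \eqref{est:norm}, there is $r\in(\rho,\sigma)$ for which \eqref{est:flux} holds and
\begin{equation*}
 \|\mu^\frac12\|_{L^{2p}(S_r)}\lesssim\ell^{-\frac12}\sqrt\Lambda,\qquad\|v\|_{L^m(S_r)}\lesssim\ell^{-1}Z^\frac12,\qquad\big\||\nabla v|_a\big\|_{L^2(S_r)}\lesssim\ell^{-\frac12}Z^\frac12.
\end{equation*}
H\"older's inequality with $\frac1{2p}+\frac{2\chi-1}m+\frac12=1$ then gives
\begin{equation*}
 E(\beta,\rho)\leq E(\beta,r)\lesssim|\alpha|\,\|\mu^\frac12\|_{L^{2p}(S_r)}\|v\|_{L^m(S_r)}^{2\chi-1}\big\||\nabla v|_a\big\|_{L^2(S_r)}\lesssim|\alpha|\sqrt\Lambda\,\ell^{-2\chi}Z^\chi.\qedhere
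\end{equation*}
\end{proof}

We iterate Lemma~\ref{L:key} along a decreasing sequence of radii indexed by all integers,
\begin{equation*}
 r_j:=\frac12+c_1\sum_{i\geq j}\chi^{-\frac{|i|}{2\chi}}\quad(j\in\Z),\qquad\mbox{where}\quad c_1\sum_{i\in\Z}\chi^{-\frac{|i|}{2\chi}}=\frac14.
\end{equation*}
Thus $\frac12<r_j<\frac34$ and $(r_j-r_{j+1})^{-2\chi}\lesssim\chi^{|j|}$.

\begin{corollary}\label{C:iter}
There is $c_0=c_0(d,p,q)\in[1,\infty)$ with the following property. Let $\alpha$ be admissible and set
\begin{equation*}
 K:=\max\{1,c_0|\alpha|\sqrt\Lambda\},\qquad Z_j:=\max\{1,E(\chi^j\alpha,r_j)\}.
\end{equation*}
Then
\begin{equation}\label{est:rec}
 Z_{j+1}\leq K\chi^{j+|j|}Z_j^\chi\qquad\mbox{for every $j\in\Z$ such that $\chi^j\alpha$ is admissible,}
\end{equation}
and
\begin{equation}\label{est:sup}
 \sup_{B_{1/2}}|u|^{2\alpha}\lesssim K^\frac1{\chi-1}Z_0.
\end{equation}
\end{corollary}

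\begin{proof}
The right-hand side of \eqref{est:rec} is at least $1$, and for a suitable $c_0$ it bounds $E(\chi^{j+1}\alpha,r_{j+1})$ by \eqref{est:key}. This proves \eqref{est:rec}. It applies in particular to all $j\geq0$, and induction gives
\begin{equation*}
 Z_j^{\chi^{-j}}\leq Z_0\prod_{i=0}^\infty(K\chi^{2i})^{\chi^{-i-1}}\lesssim K^\frac1{\chi-1}Z_0\qquad\mbox{for $j\geq0$.}
\end{equation*}
By \eqref{est:norm} we have $\||u|^\alpha\|_{L^{s\chi^j}(B_{1/2})}^2\leq(cZ_j)^{\chi^{-j}}$ with $c=c(d,p,q)$. Letting $j\to\infty$ we obtain \eqref{est:sup}.
\end{proof}

\section{Local boundedness -- proof of part (i) of Theorem~\ref{T:1}}\label{sec:bound}

Here we start the iteration at an exponent $\alpha\geq1$ and estimate $Z_0$ by the ordinary Caccioppoli inequality.

\begin{proof}[Proof of part (i) of Theorem~\ref{T:1}]
After dividing $u$ by a large constant, $\alpha=1$ is admissible, and $E(1,1)<\infty$. By \eqref{est:sup}, $u$ is bounded in $B_{1/2}$. As the ball was arbitrary, $u$ is locally bounded in $\Omega$. It remains to prove \eqref{est:bound}, and we may assume $0<\int_{B_1}|u|^\gamma<\infty$. In this proof, $c$ depends only on $\gamma,d,p,q$.

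\step1 The case $\gamma\geq2p'$. Normalize $u$ so that $\int_{B_1}|u|^\gamma=\frac12|B_{1/2}|$. By Chebyshev's inequality, $\alpha:=\frac\gamma{2p'}\geq1$ is admissible. Choose $0\leq\eta\in C_0^1(B_1)$ with $\eta=1$ in $B_{3/4}$ and $|\nabla\eta|\leq8$. Since $u$ is bounded on the support of $\eta$, we may use \eqref{est:test} with $g(t)=|t|^{2\alpha-2}t$ and with $\eta^2$ in place of $\eta$. By \eqref{eq:ell} and the inequalities of Cauchy--Schwarz and H\"older,
\begin{equation*}
 E(\alpha,\tfrac34)\leq\frac{4\alpha^2}{(2\alpha-1)^2}\int\mu|u|^{2\alpha}|\nabla\eta|^2\lesssim\|\mu\|_{L^p(B_1)}\left(\int_{B_1}|u|^\gamma\right)^\frac1{p'}\lesssim\Lambda.
\end{equation*}
Hence $Z_0\lesssim\Lambda$ and $K\leq c\sqrt\Lambda$ in Corollary~\ref{C:iter}. Raising \eqref{est:sup} to the power $p'$, we arrive at
\begin{equation*}
 \sup_{B_{1/2}}|u|^\gamma\leq c\Lambda^{p'+\frac{p'}{2(\chi-1)}}=c\Lambda^\kappa,
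\end{equation*}
which is \eqref{est:bound}.

\step2 The case $\gamma<2p'$. This is the usual interpolation argument, cf.\ \cite[Chapter~4]{HL}. Set
\begin{equation*}
 n:=d(1+2\kappa),\qquad M(\rho):=\sup_{B_\rho}|u|,\qquad T:=\sup_{0<\rho<3/4}(\tfrac34-\rho)^\frac n\gamma M(\rho)<\infty.
\end{equation*}
Given $\rho\in(0,\frac34)$, let $t:=\frac12(\frac34-\rho)$, so that $M(\rho+t)\leq t^{-n/\gamma}T$. For $x\in B_\rho$ we have $\Lambda(B_t(x))\leq t^{-2d}\Lambda$. Step~1, applied with exponent $2p'$ on these balls, gives
\begin{equation*}
 M(\rho)^{2p'}\lesssim\Lambda^\kappa t^{-n}M(\rho+t)^{2p'-\gamma}\int_{B_1}|u|^\gamma\leq\Lambda^\kappa t^{-\frac{2p'n}\gamma}T^{2p'-\gamma}\int_{B_1}|u|^\gamma.
\end{equation*}
We multiply by $(2t)^{2p'n/\gamma}$ and take the supremum over $\rho$. Since $T$ is finite, this gives $T^\gamma\leq c\Lambda^\kappa\int_{B_1}|u|^\gamma$. As $M(\frac12)\leq4^{n/\gamma}T$, estimate \eqref{est:bound} follows.
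\end{proof}

\section{Harnack inequality -- proof of part (ii) of Theorem~\ref{T:1}}\label{sec:harnack}

Now we use the negative indices in \eqref{est:rec} to show that $Z_0=1$.

\begin{proof}[Proof of part (ii) of Theorem~\ref{T:1}]
It suffices to prove \eqref{est:harnack} for $u+\e$ and let $\e\downarrow0$, so we assume $\inf_{B_1}u>0$. Dividing $u$ by a median over $B_{1/2}$, we may also assume that each of the sets $\{u\leq1\}$ and $\{u\geq1\}$ covers at least half of $B_{1/2}$. Then every element of $\mathcal P$ is admissible.

Let $\alpha_*>0$ be the largest element of $\mathcal P$ with $c_0\alpha_*\sqrt\Lambda\leq1$, so that $\alpha_*^{-1}\leq c_0\chi\sqrt\Lambda$. We apply Corollary~\ref{C:iter} with $\alpha=\alpha_*$ and with $\alpha=-\alpha_*$. In both cases $K=1$, and \eqref{est:rec} reads
\begin{equation}\label{est:neg}
 Z_{j+1}\leq Z_j^\chi\qquad\mbox{for all $j<0$.}
\end{equation}
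On the other hand, $0<\inf_{B_1}u\leq1$, and so for $|\beta|\leq1$
\begin{equation*}
 E(\beta,1)\leq\beta^2\Big(\inf_{B_1}u\Big)^{-4}\int_{B_1}|\nabla u|_a^2,
\end{equation*}
which tends to zero as $\beta\to0$. Hence $Z_j=1$ for some $j<0$. This index depends on $u$, but whatever its value, \eqref{est:neg} forces $Z_0=1$. By \eqref{est:sup} there is $c=c(d,p,q)\in[1,\infty)$ such that
\begin{equation*}
 \sup_{B_{1/2}}u^{2\alpha_*}\leq c\qquad\mbox{and}\qquad\sup_{B_{1/2}}u^{-2\alpha_*}\leq c.
\end{equation*}
Therefore
\begin{equation*}
 \sup_{B_{1/2}}u\leq c^{1/\alpha_*}\inf_{B_{1/2}}u\leq c^{\,c_0\chi\sqrt\Lambda}\inf_{B_{1/2}}u,
\end{equation*}
which is \eqref{est:harnack}.
\end{proof}

\end{document}
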